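\documentclass[11pt,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bx}{\overline x}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Concentration in selection-mutation models:\\ a short proof of the first-order expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We consider a parabolic Lotka--Volterra equation for a population structured by a trait, with small mutations and a concave growth rate. Guinet, Mirrahimi and Roquejoffre gave first-order expansions, with error $O(\e^2)$, for the logarithm of the density, the dominant trait and the competition term. We obtain these expansions by a short argument that needs no uniform a priori estimate on the solution. The density is divided by its expected approximation, the quotient is represented by the Feynman--Kac formula, and one scalar differential inequality closes the estimate. The original statement needs two corrections. The competition term has in general an initial layer, and some bounds on the growth rate, which the original proof uses, have to be added to the hypotheses. Explicit examples show that the statement is false if either correction is omitted.
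\end{abstract}
\textbf{AMS Class. No:} 35B25, 35C20, 35F21, 35Q92, 92D15.
\bigskip
\tableofcontents

\section{Introduction}

\subsection{Model and question}
This paper concerns the limit $\e\to0$ in the equation
\begin{equation}\label{para}
\e\p_t n_\e-\e^2\Delta n_\e=n_\e R\big(x,I_\e(t)\big),\qquad I_\e(t)=\int_{\R^d}\psi(x)n_\e(t,x)\dd x,\qquad t>0,\ x\in\R^d.
\end{equation}
Under concavity assumptions, Guinet, Mirrahimi and Roquejoffre \cite{GMR} studied the approximation
$$
n_\e=\frac{r}{\e^{d/2}}\exp\Big(\frac{u+\e v+O(\e^2)}{\e}\Big),\qquad I_\e\approx I+\e J,
$$
where $(u,I)$ solves a Hamilton--Jacobi equation with constraint. Our aim is to justify it by a simpler and more direct argument.

\subsection{Motivation and earlier work}
In \eqref{para}, $n_\e(t,\cdot)$ is the density of a population over the space of traits. The Laplacian accounts for mutations, $R$ is the growth rate, and $I_\e$ measures the competition for a common resource. Models of this kind go back to Kimura \cite{K}, and they arise as limits of individual-based processes \cite{CFM}.

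The Hamilton--Jacobi approach of \cite{DJMP,PB,BMP} starts from the Hopf--Cole transform $u_\e=\e\log n_\e$. Its limit solves
\begin{equation}\label{HJ}
\p_t u=|\nabla u|^2+R\big(x,I(t)\big),\qquad \max_{x\in\R^d}u(t,x)=0,\qquad u(0,\cdot)=u^0,
\end{equation}
in which both $u$ and $I$ are unknown. Lorz, Mirrahimi and Perthame \cite{LMP} showed that concave data give smooth concave limits. Uniqueness for \eqref{HJ} was proved in that setting by Mirrahimi and Roquejoffre \cite{MR16}, and without concavity by Calvez and Lam \cite{CL}.

The next term of the expansion gives access to the moments of the trait distribution, and it was used for that purpose in \cite{GM,FM}. Error estimates were announced in \cite{MR15}. To our knowledge, the only proof of the expansion so far is that of \cite{GMR}. It starts from a lower bound on $I_\e$, the concavity of $u_\e$ and uniform bounds on the derivatives of $u_\e$ up to order six. It then proves an $O(\e)$ estimate in $W^{4,\infty}$ by iteration over short time intervals. A second, longer Laplace expansion and the study of a linearized ODE--PDE system give the next order. None of these steps is needed below.

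\subsection{Assumptions}
Assumptions \eqref{aspsi}--\eqref{asini} are taken from \cite{GMR}. All the constants in them are positive.
\begin{itemize}
\item\textbf{Assumptions on $\psi$.}
\begin{equation}\label{aspsi}
\psi\in W^{3,\infty}(\R^d),\qquad \psi\geq\psi_m.
\end{equation}
\item\textbf{Assumptions on $R$.} The function $R$ is of class $C^2$ and, for some $I_M$,
\begin{gather}
\max_x R(x,I_M)=R(0,I_M)=0,\qquad -\underline K_2\leq\p_IR\leq-\overline K_2.\label{asR1}
\end{gather}
Moreover, for $0\leq I\leq I_M$,
\begin{gather}
-\underline K_1|x|^2\leq R\leq\overline K_0-\overline K_1|x|^2,\qquad -2\underline K_1\leq D^2R\leq-2\overline K_1,\label{asR2}\\
|D^jR|\leq K_3\quad(3\leq j\leq6),\qquad |D^j\p_IR|\leq K_3\quad(1\leq j\leq3).\label{asR3}
\end{gather}
\item\textbf{Assumptions on the initial datum.} We have $n_\e(0,\cdot)=r\e^{-d/2}e^{u^0/\e}$, where
\begin{gather}
\max u^0=0,\qquad -2\underline L_1\leq D^2u^0\leq-2\overline L_1,\qquad D^ju^0\in L^\infty(\R^d)\quad(3\leq j\leq6),\label{asu}\\
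I_\e(0)<I_M,\qquad n_\e(0,\cdot)\rightharpoonup\overline\rho^0\delta_{x_0},\qquad R(x_0,I_0)=0\quad\text{with } I_0=\psi(x_0)\overline\rho^0.\label{asini}
\end{gather}
\end{itemize}
The quadratic bounds on $u^0$ and the lower bound on $I_\e(0)$ listed in \cite{GMR} follow from these. That paper also assumes the survival condition
\begin{equation}\label{survival}
\Big(\int_{\R^d}\psi(x)R\big(x,I_\e(0)\big)n_\e(0,x)\dd x\Big)_-=o(\e),
\end{equation}
which we do not need. On the other hand, we require
\begin{equation}\label{extra}
\|\p_IR(\cdot,I)\|_{W^{4,\infty}(\R^d)}+\|\p_I^2R(\cdot,I)\|_{W^{2,\infty}(\R^d)}\leq K_4\qquad\text{for }0\leq I\leq I_M.
\end{equation}
These bounds are not among the hypotheses of \cite{GMR}, but its proof relies on them. The first is used in step (d) of the proof of Lemma 4.2 there. The second is used in the proof of Lemma 5.2, where $R$, $\nabla R$ and $D^2R$ are expanded in $I$ with a quadratic remainder that is uniform in $x$. Proposition \ref{prop:ex} shows that \eqref{extra} cannot be dropped. We do not claim that it is the weakest possible condition.

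\subsection{Notations}
\begin{itemize}
\item As usual, $n_\e$ is the positive classical solution of \eqref{para}. For each $\e$ it is bounded on bounded time intervals, and $I_\e$ is continuous.
\item The operators $\nabla$ and $D^j$ act on $x$, and $\|\cdot\|_m$ is the norm of $W^{m,\infty}(\R^d)$.
\item We fix $T>0$ and work on $[0,T]$. The positive constants $c$, $C$, and those implicit in $O(\cdot)$, depend only on $T$ and the data.
\item When $\psi\equiv1$, we write $M_{1,\e}(t)$ for the mean of the probability density $n_\e(t,\cdot)/I_\e(t)$, and $M^c_{j,\e}(t)$ for its central moment of order $j$.
\end{itemize}

\subsection{Previous results}
The only earlier result on the model that we use is the following. It concerns the limit problem alone, and it defines the objects $u$, $I$ and $\bx$. It collects Theorems 1.1, 1.2, 3.1 and Lemma 4.3 of \cite{MR16}, numbered as in the arXiv version.

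\begin{theorem}[\cite{MR16}]\label{thm:limit}
Under \eqref{asR1}--\eqref{asini}, problem \eqref{HJ} has a unique solution $(u,I)$. The functions $u$ and $\nabla u$ are of class $C^1$, and on $[0,T]\times\R^d$
$$
-C\leq D^2u\leq-c,\qquad |D^3u|\leq C.
$$
The function $I$ and the maximum point $\bx(t)$ of $u(t,\cdot)$ are Lipschitz, with $I(0)=I_0\leq I(t)\leq I_M$ and $\bx(0)=x_0$. They satisfy
\begin{equation}\label{cano}
R\big(\bx(t),I(t)\big)=0,\qquad \dot{\bx}(t)=\big(-D^2u(t,\bx(t))\big)^{-1}\nabla R\big(\bx(t),I(t)\big).
\end{equation}
\end{theorem}

\subsection{Main results}
\begin{theorem}\label{thm:main}
Assume \eqref{aspsi}--\eqref{asini} and \eqref{extra}. There are locally Lipschitz functions $J:\R^+\to\R$ and $y:\R^+\to\R^d$, and a continuous function $v\in L^\infty_{\rm loc}(\R^+;W^{4,\infty}(\R^d))$, with the following property. For each $T>0$ there are $C,\kappa,\e_0>0$ such that, for $\e\leq\e_0$ and $t\in[0,T]$, the function $u_\e(t,\cdot)$ has a unique maximum point $x_\e(t)$ and
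\begin{gather}
|I_\e(t)-I(t)-\e J(t)|\leq C\e^2+|\ell_\e|e^{-\kappa t/\e},\label{expI}\\
|x_\e(t)-\bx(t)-\e y(t)|\leq C\e^2,\label{expx}\\
\Big\|u_\e(t,\cdot)-u(t,\cdot)-\e v(t,\cdot)-\e\log\frac{r}{\e^{d/2}}\Big\|_{W^{2,\infty}(\R^d)}\leq C\e^2.\label{expu}
\end{gather}
Here $\ell_\e=I_\e(0)-I_0-\e J(0)$, and $|\ell_\e|\leq C\e$.
\end{theorem}

Thus $I_\e-I-\e J=O(\e^2)$ in $L^1(0,T)$ and uniformly on $[\kappa^{-1}\e|\log\e|,T]$. This estimate is uniform on the whole of $[0,T]$ if and only if it holds at $t=0$.

Theorem 1.4 of \cite{GMR} asserts \eqref{expx}, \eqref{expu}, and \eqref{expI} without its last term, under \eqref{aspsi}--\eqref{survival}. In that form it is false, for two separate reasons.

\begin{proposition}\label{prop:ex}
Let $d=1$ and $T>0$.
\begin{itemize}
\item[(i)] There are smooth data satisfying \eqref{aspsi}--\eqref{extra} for which no continuous $J$ gives $\|I_\e-I-\e J\|_{L^\infty([0,T])}=o(\e)$.
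\item[(ii)] There are smooth data satisfying \eqref{aspsi}--\eqref{survival} for which no continuous $J$ and no function $v$ give both \eqref{expI} and \eqref{expu}.
\end{itemize}
\end{proposition}

The last term of \eqref{expI} comes from exponentials that are discarded at the end of Appendix~A of \cite{GMR}. Keeping it loses nothing. If the uniform $O(\e^2)$ estimate holds with some continuous function in place of $J$, then \eqref{expI} forces that function to be $J$. In that case $\ell_\e=O(\e^2)$, and \eqref{expI} is the uniform estimate.

The expansions of the moments in \cite[Theorem 1.5]{GMR} follow as well. We state the scalar formulas; Appendix~\ref{app} gives a formula valid in every dimension.

\begin{theorem}\label{thm:mom}
Under the assumptions of Theorem \ref{thm:main}, let $\psi\equiv1$ and $d=1$. For each $j\geq1$, uniformly on $[0,T]$,
$$
M_{1,\e}=\bx+\e M_1+O(\e^{3/2}),\quad M^c_{2j,\e}=\e^jM_{2j}+O(\e^{j+1}),\quad M^c_{2j+1,\e}=\e^{j+1}M_{2j+1}+O(\e^{j+3/2}),
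$$
where the constants may depend on $j$ and, with all derivatives taken at $(t,\bx(t))$,
$$
M_2=-\frac1{u_{xx}},\quad M_1=\frac12u_{xxx}M_2^2+v_xM_2,\quad M_{2j}=\frac{(2j)!}{2^jj!}M_2^j,\quad M_{2j+1}=\frac j3u_{xxx}M_2M_{2j+2}.
$$
\end{theorem}

The proof of Theorem \ref{thm:main} rests on two observations. First, the quotient of $n_\e$ by its expected approximation solves a linear equation, whose potential is controlled by the error on $I_\e$. Second, $R(\cdot,I(t))$ vanishes at the critical point of $u(t,\cdot)$, so it can be written as $-\xi\cdot\nabla u$. One integration by parts then removes the factor $1/\e$ from the equation for $I_\e$, and Laplace's method is needed only at leading order. The error on $I_\e$ is left with a damped scalar inequality.

These tools are classical. The probabilistic representation of a WKB amplitude goes back to Fleming \cite{F} and to Elworthy and Truman \cite{ET}; see also \cite{FS} for expansions of viscous Hamilton--Jacobi equations. Nordmann and Perthame \cite{NP} used a linear equation for the corrector in an age-structured selection-mutation model. The integration by parts is the usual one in the method of stationary phase \cite[Section 7.7]{H}, known in probability as Stein's identity. The damping provided by $\p_IR<0$ is used in \cite{PB} and in \cite{GMR}.

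Section \ref{sec:limit} contains two lemmas on the limit problem, and Section \ref{sec:corr} constructs $v$ and $J$. We prove Theorem \ref{thm:main} in Section \ref{sec:err} and Proposition \ref{prop:ex} in Section \ref{sec:ex}.

\section{\texorpdfstring{Some features of $u$ and $I$}{Some features of u and I}}\label{sec:limit}

We use several times the following standard \emph{flow bound}. Let $b(s,x)$ be a continuous vector field whose $x$-derivatives of orders $1,\dots,m$ are bounded, and let $\omega$ be a continuous path. Then the solution of
$$
X_s=x+\int_0^sb(\sigma,X_\sigma)\dd\sigma+\omega_s
$$
has $x$-derivatives of orders $1,\dots,m$ that are bounded on $[0,T]$, independently of $\omega$. Indeed, differentiation in $x$ removes $\omega$, and Gr\"onwall's lemma applies.

Let $\gamma(s;t,x)$ be the characteristic defined by $\p_s\gamma=-2\nabla u(s,\gamma)$ and $\gamma(t;t,x)=x$.

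\begin{lemma}\label{lem:reg}
We have $|D^ju|\leq C$ for $2\leq j\leq6$. The derivatives $D^ju$, $j\leq3$, are locally Lipschitz in $(t,x)$, and $\dot{\bx}$ and $\dot I$ are Lipschitz.
\end{lemma}
\begin{proof}
Set $X(t,a)=\gamma(t;0,a)$ and $P(t,a)=\nabla u(t,X(t,a))$. By \eqref{HJ},
$$
\p_tX=-2P,\qquad \p_tP=\nabla R\big(X,I(t)\big),\qquad (X,P)(0,a)=(a,\nabla u^0(a)).
$$
By \eqref{asR2}--\eqref{asu} and the flow bound, $X$ and $P$ have bounded $a$-derivatives of orders $1$ to $5$. The inverse of $X(t,\cdot)$ is $\gamma(0;t,\cdot)$, which is uniformly Lipschitz because $D^2u$ is bounded. Hence this inverse also has bounded derivatives of orders $1$ to $5$, and so does $\nabla u(t,\cdot)=P(t,\gamma(0;t,\cdot))$.

Next, $\p_tD^ju=D^j(|\nabla u|^2+R)$ is locally bounded for $j\leq3$. The last claim follows from \eqref{cano} and from its consequence $\dot I=-\nabla R(\bx,I)\cdot\dot{\bx}/\p_IR(\bx,I)$.
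\end{proof}

We need Laplace's formula in its simplest form. Put $m(t)=(2\pi)^{d/2}\det(-D^2u(t,\bx(t)))^{-1/2}$.

\begin{lemma}\label{lem:lap}
If $g\in W^{2,\infty}_{\rm loc}(\R^d)$ and $|g|+|\nabla g|+|D^2g|\leq C(1+|x|)$, then for $\e\leq1$
$$
\e^{-d/2}\int_{\R^d}g(x)e^{u(t,x)/\e}\dd x=m(t)g(\bx(t))+O(\e).
$$
\end{lemma}
\begin{proof}
Since $u$ and $\nabla u$ vanish at $\bx$, we have $u(t,\bx+sY)=s^2Q(s,Y)$ with
\begin{equation}\label{Q}
Q(s,Y)=\int_0^1(1-\theta)\,D^2u(t,\bx+\theta sY)Y\cdot Y\dd\theta.
\end{equation}
Here $Q\leq-c|Y|^2$, $|\p_sQ|\leq C|Y|^3$ and $|\p_s^2Q|\leq C|Y|^4$. Therefore $\Phi(s)=\int g(\bx+sY)e^{Q(s,Y)}\dd Y$ satisfies $|\Phi''|\leq C$ on $[-1,1]$. The change $Y\to-Y$ shows that $\Phi$ is even. Hence $\Phi(\sqrt\e)=\Phi(0)+O(\e)$, which is the claim.
\end{proof}

At $t=0$ this gives $I_\e(0)=r\,m(0)\psi(x_0)+O(\e)$ and, in \eqref{asini}, $\overline\rho^0=r\,m(0)$. Thus
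\begin{equation}\label{init}
I_\e(0)=I_0+O(\e).
\end{equation}

\section{\texorpdfstring{The first-order terms $v$ and $J$}{The first-order terms v and J}}\label{sec:corr}

We first write $R$ as a multiple of $\nabla u$. With $x_\theta=\bx(t)+\theta(x-\bx(t))$, define
$$
A(t,x)=-\int_0^1D^2u(t,x_\theta)\dd\theta\geq c,\qquad \xi(t,x)=A(t,x)^{-1}\int_0^1\nabla R\big(x_\theta,I(t)\big)\dd\theta.
$$
We have $\nabla u=-A(x-\bx)$, and $R(x,I(t))=A\xi\cdot(x-\bx)$ by \eqref{cano}. As $A$ is symmetric,
\begin{equation}\label{xi}
R\big(x,I(t)\big)=-\xi(t,x)\cdot\nabla u(t,x).
\end{equation}
By Lemma \ref{lem:reg}, \eqref{asR2} and \eqref{asR3}, we have $|D^j\xi|\leq C(1+|x|)$ for $0\leq j\leq3$, and $\xi$ and $D\xi$ are locally Lipschitz in $(t,x)$.

Let $\lambda(t,x)=-\p_IR(x,I(t))\geq\overline K_2$. The first-order terms are defined by the linear problem
\begin{gather}
\p_tv=2\nabla u\cdot\nabla v+\Delta u-\lambda J(t),\qquad v(0,\cdot)=0,\label{eqv}\\
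\Theta\big(t,\bx(t)\big)=\frac{\dot I(t)}{I(t)},\qquad\text{where}\quad\Theta=\frac{\dv(\psi\xi)}{\psi}+\xi\cdot\nabla v-\lambda J(t).\label{eqJ}
\end{gather}
They will make the terms of leading order cancel in the equations for $n_\e$ and for $I_\e$, respectively.

\begin{lemma}\label{lem:corr}
Problem \eqref{eqv}--\eqref{eqJ} has a unique classical solution with $J$ continuous. The functions $J$ and $t\mapsto\nabla v(t,\bx(t))$ are Lipschitz, and
\begin{equation}\label{vbound}
\|v(t)\|_4\leq C,\qquad |\Theta|+|\nabla\Theta|+|D^2\Theta|\leq C(1+|x|).
\end{equation}
\end{lemma}
\begin{proof}
For continuous $J$, the solution of \eqref{eqv} is
$$
v(t,x)=\int_0^t\big(\Delta u-J(s)\lambda\big)\big(s,\gamma(s;t,x)\big)\dd s.
$$
Insert this in \eqref{eqJ} and divide by $\lambda(t,\bx(t))$. We obtain a linear Volterra equation $J(t)=\alpha(t)+\int_0^t\beta(t,s)J(s)\dd s$ with $\alpha$ and $\beta$ continuous. It has a unique continuous solution on $\R^+$.

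The bound on $v$ follows from Lemma \ref{lem:reg}, \eqref{extra} and the flow bound. The bound on $\Theta$ then follows from \eqref{aspsi} and the bounds on $\xi$. By \eqref{eqv}, $\p_t\nabla v$ is locally bounded, so $\nabla v(t,\bx(t))$ is Lipschitz. Finally, \eqref{eqJ} expresses $J$ in terms of Lipschitz functions of $t$.
\end{proof}

\section{\texorpdfstring{Error estimate to the order $\e^2$}{Error estimate to the second order}}\label{sec:err}

Let $\e<1$. We define the errors $k(t)$ and $z(t,x)$, which depend on $\e$, by
$$
I_\e=I+\e J+\e k,\qquad n_\e=Ne^{z},\qquad N=\frac r{\e^{d/2}}\,e^{u/\e+v}.
$$
Then $z(0,\cdot)=0$, and $|k(0)|\leq C$ by \eqref{init}. Both errors will be controlled by the continuous nondecreasing function
$$
\eta(t)=\e+\int_0^t|k(s)|\dd s.
$$
Let $T_\e$ be the largest time in $[0,T]$ such that $\eta\leq1$ and $I_\e\leq I_M$ on $[0,T_\e]$. It is positive, since both inequalities are strict at $t=0$. We work on $[0,T_\e]$, with constants that do not depend on $T_\e$.

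Set $\lambda_\e=-\int_0^1\p_IR\big(x,I+\theta(I_\e-I)\big)\dd\theta$ and $S=(\lambda-\lambda_\e)J$. Then
\begin{equation}\label{taylor}
\frac{R(x,I_\e)-R(x,I)}\e=-\lambda J-\lambda_\e k+S.
\end{equation}
By \eqref{asR1} and \eqref{extra},
\begin{equation}\label{S}
\lambda_\e\geq\overline K_2,\qquad\|\lambda_\e\|_2\leq C,\qquad\|S\|_2\leq C|I_\e-I|\leq C\e(1+|k|).
\end{equation}

\subsection{\texorpdfstring{The error on $u_\e$}{The error on u}}
\begin{lemma}\label{lem:z}
For $t\in[0,T_\e]$, we have $\|z(t)\|_2\leq C\eta(t)$.
\end{lemma}
\begin{proof}
By \eqref{HJ}, \eqref{eqv} and \eqref{taylor},
$$
\e\p_tN-\e^2\Delta N=\big(R(x,I_\e)-\e V\big)N,\qquad V=-\lambda_\e k+S+\e\big(\Delta v+|\nabla v|^2\big),
$$
and $\|V(t)\|_2\leq C(\e+|k(t)|)$ by \eqref{vbound} and \eqref{S}. Hence $\phi=n_\e/N=e^z$ solves the linear problem
$$
\p_t\phi=\e\Delta\phi+b\cdot\nabla\phi+V\phi,\qquad\phi(0,\cdot)=1,\qquad b=2\nabla(u+\e v).
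$$
For each $\e$, the function $\phi$ is bounded. Indeed, let $M=\sup|V|$ and view \eqref{para} as a linear equation, with a potential that is bounded above. Then $e^{Mt}N$ is a bounded supersolution, so $n_\e\leq e^{Mt}N$.

The Feynman--Kac formula therefore applies. With $B$ a standard Brownian motion,
\begin{equation}\label{FK}
\phi(t,x)=\E\,e^{F(x)},\quad F(x)=\int_0^tV(t-s,X_s)\dd s,\quad X_s=x+\int_0^sb(t-\sigma,X_\sigma)\dd\sigma+\sqrt{2\e}\,B_s.
\end{equation}
Since $Db$ and $D^2b$ are bounded, the flow bound gives, for every path of $B$,
$$
\|F\|_2\leq C\int_0^t\|V(s)\|_2\dd s\leq C\eta(t).
$$
As $\eta\leq1$, it follows that $e^F\geq c$ and $\|e^F-1\|_2\leq C\eta(t)$. Taking expectations, we get $\phi\geq c$ and $\|\phi(t)-1\|_2\leq C\eta(t)$. The bound on $z=\log\phi$ follows.
\end{proof}

In particular $n_\e=r\e^{-d/2}e^{u/\e+w}$ with $w=v+z$ and $\|w(t)\|_2\leq C$. By Theorem \ref{thm:limit},
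\begin{equation}\label{gauss}
c\,\e^{-d/2}e^{-C|x-\bx|^2/\e}\leq n_\e\leq C\e^{-d/2}e^{-c|x-\bx|^2/\e},\qquad\text{and hence}\qquad I_\e\geq c.
\end{equation}
The first two derivatives of $n_\e$ also have Gaussian decay, which justifies the integrations by parts below. In particular $I_\e$ is of class $C^1$ on $[0,T_\e]$, and
\begin{equation}\label{dI}
\dot I_\e=\frac1\e\int\psi R(x,I_\e)\,n_\e\dd x+\e\int n_\e\Delta\psi\dd x=\frac1\e\int\psi R(x,I_\e)\,n_\e\dd x+O(\e).
\end{equation}

\subsection{\texorpdfstring{The error on $I_\e$}{The error on I}}
\begin{lemma}\label{lem:k}
There is $\kappa>0$ such that, for small $\e$,
\begin{equation}\label{ode}
\e\frac{\mathrm d}{\mathrm dt}|k|\leq-\kappa|k|+C\eta\qquad\text{a.e. in }[0,T_\e].
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{xi}, $\e^{-1}R(x,I)e^{u/\e}=-\xi\cdot\nabla e^{u/\e}$. An integration by parts gives the exact identity
$$
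\frac1\e\int\psi R(x,I)\,n_\e\dd x=\int\big(\dv(\psi\xi)+\psi\,\xi\cdot\nabla w\big)n_\e\dd x.
$$
We add the contribution of \eqref{taylor} and use the definition of $\Theta$. Then \eqref{dI} becomes
$$
\dot I_\e=\int\Theta\,\psi n_\e\dd x-k\int\lambda_\e\psi n_\e\dd x+\int\big(S+\xi\cdot\nabla z\big)\psi n_\e\dd x+O(\e).
$$
The last integral is $O(\eta+\e|k|)$, by \eqref{S}, \eqref{gauss} and Lemma \ref{lem:z}. For the first one, apply Lemma~\ref{lem:lap} to $g=(\Theta-\dot I/I)\psi e^w$. This function is admissible by \eqref{vbound}, and it vanishes at $\bx$ by \eqref{eqJ}. Hence
$$
\int\Theta\,\psi n_\e\dd x=\frac{\dot I}I\,I_\e+O(\e)=\dot I+O(\e+\e|k|).
$$
Since $\dot I_\e=\dot I+\e\dot J+\e\dot k$ a.e., $\dot J$ is bounded and $\e\leq\eta$, we obtain
$$
\e\dot k=-k\int\lambda_\e\psi n_\e\dd x+O(\eta+\e|k|).
$$
By \eqref{gauss}, the remaining integral is at least $\overline K_2I_\e\geq2\kappa$ for some $\kappa>0$. Multiply by the sign of $k$ and take $\e$ small enough to absorb the term $O(\e|k|)$.
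\end{proof}

\subsection{\texorpdfstring{Proof of Theorem \ref{thm:main}}{Proof of the main theorem}}
\textbf{(i) The bound on $\eta$.} Integrating \eqref{ode} gives $\kappa\int_0^t|k|\leq\e|k(0)|+C\int_0^t\eta$. Thus $\eta(t)\leq C\e+C\int_0^t\eta$, and Gr\"onwall's lemma yields
\begin{equation}\label{eta}
\eta\leq C\e\qquad\text{on }[0,T_\e].
\end{equation}

\noindent\textbf{(ii) We have $T_\e=T$ for small $\e$.} By \eqref{eta}, $\eta(T_\e)<1$. Suppose that $I_\e(T_\e)=I_M$, so that the left derivative of $I_\e$ at $T_\e$ is nonnegative. By \eqref{asR1} and \eqref{asR2}, $R(x,I_M)\leq-\overline K_1|x|^2$. By \eqref{gauss},
$$
\int|x|^2n_\e\dd x\geq c\int|\bx+\sqrt\e\,Y|^2e^{-C|Y|^2}\dd Y\geq c\,\e.
$$
Then \eqref{dI} gives $\dot I_\e(T_\e)\leq-c+C\e<0$, a contradiction. Both inequalities that define $T_\e$ are therefore strict at $T_\e$, and by continuity $T_\e=T$.

\medskip
\noindent\textbf{(iii) The expansions of $u_\e$ and $I_\e$.} Lemma \ref{lem:z} and \eqref{eta} give $\|\e z(t)\|_2\leq C\e^2$, which is \eqref{expu}. Inserting \eqref{eta} in \eqref{ode} gives $|k(t)|\leq|k(0)|e^{-\kappa t/\e}+C\e$. Since $\ell_\e=\e k(0)$, this is \eqref{expI}, with $|\ell_\e|\leq C\e$.

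\medskip
\noindent\textbf{(iv) The expansion of $x_\e$.} For small $\e$ we have $D^2u_\e=D^2u+\e D^2w\leq-c$, so $u_\e(t,\cdot)$ has a unique maximum point $x_\e(t)$. Define the Lipschitz function
$$
y(t)=\big(-D^2u(t,\bx(t))\big)^{-1}\nabla v(t,\bx(t)).
$$
By \eqref{expu} and Taylor's formula, $\nabla u_\e(t,\bx+\e y)=\e D^2u(t,\bx)y+\e\nabla v(t,\bx)+O(\e^2)=O(\e^2)$. Uniform concavity then gives $|x_\e-\bx-\e y|\leq C|\nabla u_\e(t,\bx+\e y)|\leq C\e^2$. \qed

\section{Two counterexamples}\label{sec:ex}

This section proves Proposition \ref{prop:ex} and is not used elsewhere. For $d=1$ and $\delta\in\{0,\frac12\}$, take
$$
R(x,I)=-x^2+\int_0^{1-I}\big(1+\delta\cos(\sigma x)\big)\dd\sigma,\qquad\psi(x)=\frac{2+\cos3x}3,\qquad u^0(x)=-\frac{x^2}2,\qquad r=\frac1{\sqrt{2\pi}}.
$$
For $0\leq I\leq1$ we have $-x^2\leq R\leq\frac32-x^2$ and $|R_{xx}+2|\leq\frac16$, and each $x$-derivative of $R+x^2$ and of $\p_IR$ is bounded. Also $-\frac32\leq\p_IR\leq-\frac12$. Hence \eqref{aspsi}--\eqref{asu} hold with $I_M=1$.

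The initial datum is the centered Gaussian density $G_\e$ of variance $\e$. Thus
$$
I_\e(0)=\frac{2+e^{-9\e/2}}3=1-\frac32\e+O(\e^2),\qquad\int\psi R\big(x,I_\e(0)\big)G_\e\dd x=\Big(\frac32(1+\delta)-1\Big)\e+O(\e^2)>0
$$
for small $\e$. So \eqref{asini} and \eqref{survival} hold, with $x_0=0$ and $I_0=1$. The solution of \eqref{HJ} is $u=-x^2/2$, $I\equiv1$.

\medskip
\noindent\textbf{(i) The initial layer.} Let $\delta=0$. Then $R=1-I-x^2$, which satisfies \eqref{extra}. Since $\e^2G_\e''=(x^2-\e)G_\e$, the solution of \eqref{para} is
$$
n_\e(t,x)=\frac{I_\e(t)}{I_\e(0)}\,G_\e(x),\qquad\text{with}\qquad\e\dot I_\e=I_\e(1-\e-I_\e).
$$
Solving this logistic equation, we see that $(I_\e(t)-1)/\e$ tends to $-1$ for every $t>0$, whereas it tends to $-\frac32$ for $t=0$. These continuous functions cannot converge uniformly on $[0,T]$.

\medskip
\noindent\textbf{(ii) The dependence on $I$.} Let $\delta=\frac12$. Now $\p_I^2R=-\frac12x\sin((1-I)x)$ is unbounded. Suppose that \eqref{expI} and \eqref{expu} hold, and fix $t\in(0,T]$. Then $(1-I_\e)/\e$ is uniformly bounded, the quantity $a_\e=\e^{-1}\int_0^t(1-I_\e)\dd s$ has a limit $a$, and $w_\e=\log(n_\e(t,\cdot)/G_\e)$ converges to $v(t,\cdot)$ uniformly on $\R$.

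The argument that led to \eqref{FK}, with $G_\e$ in place of $N$, gives
$$
w_\e(x)=-t+a_\e+\log\E\exp\Big(\frac1{2\e}\int_0^t\frac{\sin\big((1-I_\e(t-s))X_s\big)}{X_s}\dd s\Big),
$$
where $X_s=xe^{-2s}+\sqrt{2\e}\int_0^se^{-2(s-\sigma)}\dd B_\sigma$. The exponent is uniformly bounded, so dominated convergence applies. Letting $\e\to0$ with $x$ fixed, we find $v(t,x)=-t+\frac32a$. Letting $x\to\infty$ with $\e$ fixed, we find $w_\e(x)\to-t+a_\e$. Because $w_\e$ converges uniformly, the two limits commute. Hence $a=0$ and $v(t,\cdot)=-t$. But then $I_\e(t)=\int\psi e^{w_\e}G_\e\dd x\to e^{-t}\neq1$, which contradicts \eqref{expI}. \qed

\begin{remark}
The layer in (i) is not special to these data. By \eqref{eqJ}, $J(0)$ depends on $\psi$ only through $\psi(x_0)$ and $\nabla\psi(x_0)$. For smooth $\psi$, the term of order $\e$ in $I_\e(0)$ also involves $D^2\psi(x_0)$. The two agree only under a compatibility condition.
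\end{remark}

\appendix
\section{\texorpdfstring{Expansion of the moments -- Proof of Theorem \ref{thm:mom}}{Expansion of the moments}}\label{app}

Fix $t$ and $\e$, and let $d\geq1$ for the moment. Let $Y_\e$ have the law of $(x-\bx)/\sqrt\e$ under $n_\e/I_\e$. Let $Z$ be a centered Gaussian vector with covariance $(-D^2u(t,\bx))^{-1}$. For a polynomial $P$, and with $Q$ as in \eqref{Q}, put
$$
\Phi_P(s)=\int P(Y)\exp\big(Q(s,Y)+w(t,\bx+sY)-w(t,\bx)\big)\dd Y.
$$
Then $\E P(Y_\e)=\Phi_P(\sqrt\e)/\Phi_1(\sqrt\e)$. As in Lemma \ref{lem:lap}, $\Phi_P''$ is bounded by a constant depending only on $P$, $T$ and the data. Moreover $\Phi_1'(0)=0$ by symmetry, and $\nabla w=\nabla v+O(\e)$. Taylor's formula at $s=0$ gives
$$
\E P(Y_\e)=\E P(Z)+\sqrt\e\;\E\Big[P(Z)\Big(\frac16D^3u(t,\bx)[Z,Z,Z]+\nabla v(t,\bx)\cdot Z\Big)\Big]+O(\e).
$$
Now let $d=1$ and $g_i=\E Z^i$. The odd $g_i$ vanish, $g_{2j}=M_{2j}$, and $g_{i+2}=(i+1)M_2g_i$. Taking $P(Y)=Y$ gives $\E Y_\e=\sqrt\e M_1+O(\e)$, which is the expansion of the mean. Next,
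$$
\e^{-i/2}M^c_{i,\e}=\E(Y_\e-\E Y_\e)^i=g_i+\sqrt\e\Big(\frac16u_{xxx}\,g_{i+3}+v_x\,g_{i+1}-iM_1g_{i-1}\Big)+O(\e).
$$
The bracket vanishes for even $i$. For $i=2j+1$ it equals
$$
\Big(\frac{2j+3}6-\frac12\Big)u_{xxx}M_2\,g_{2j+2}=M_{2j+1}.
$$
This proves the theorem. \qed

\begin{thebibliography}{99}
\bibitem{BMP} G. Barles, S. Mirrahimi and B. Perthame, Concentration in Lotka--Volterra parabolic or integral equations: a general convergence result, \emph{Methods Appl. Anal.} 16 (2009), 321--340.
\bibitem{CL} V. Calvez and K.-Y. Lam, Uniqueness of the viscosity solution of a constrained Hamilton--Jacobi equation, \emph{Calc. Var. Partial Differential Equations} 59 (2020).
\bibitem{CFM} N. Champagnat, R. Ferri\`ere and S. M\'el\'eard, Unifying evolutionary dynamics: from individual stochastic processes to macroscopic models, \emph{Theor. Popul. Biol.} 69 (2006), 297--321.
\bibitem{DJMP} O. Diekmann, P.-E. Jabin, S. Mischler and B. Perthame, The dynamics of adaptation: an illuminating example and a Hamilton--Jacobi approach, \emph{Theor. Popul. Biol.} 67 (2005), 257--271.
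\bibitem{ET} K. D. Elworthy and A. Truman, Classical mechanics, the diffusion (heat) equation and the Schr\"odinger equation on a Riemannian manifold, \emph{J. Math. Phys.} 22 (1981), 2144--2166.
\bibitem{FM} S. Figueroa Iglesias and S. Mirrahimi, Long time evolutionary dynamics of phenotypically structured populations in time-periodic environments, \emph{SIAM J. Math. Anal.} 50 (2018), 5537--5568.
\bibitem{F} W. H. Fleming, Stochastic control for small noise intensities, \emph{SIAM J. Control} 9 (1971), 473--517.
\bibitem{FS} W. H. Fleming and P. E. Souganidis, Asymptotic series and the method of vanishing viscosity, \emph{Indiana Univ. Math. J.} 35 (1986), 425--447.
\bibitem{GM} S. Gandon and S. Mirrahimi, A Hamilton--Jacobi method to describe the evolutionary equilibria in heterogeneous environments and with non-vanishing effects of mutations, \emph{C. R. Math. Acad. Sci. Paris} 355 (2017), 155--160.
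\bibitem{GMR} C. Guinet, S. Mirrahimi and J.-M. Roquejoffre, Concentration in selection-mutation models: error estimates and asymptotic expansions, arXiv:2511.12141 (2025).
\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{K} M. Kimura, A stochastic model concerning the maintenance of genetic variability in quantitative characters, \emph{Proc. Natl. Acad. Sci. USA} 54 (1965), 731--736.
\bibitem{LMP} A. Lorz, S. Mirrahimi and B. Perthame, Dirac mass dynamics in multidimensional nonlocal parabolic equations, \emph{Comm. Partial Differential Equations} 36 (2011), 1071--1098.
\bibitem{MR15} S. Mirrahimi and J.-M. Roquejoffre, Uniqueness in a class of Hamilton--Jacobi equations with constraints, \emph{C. R. Math. Acad. Sci. Paris} 353 (2015), 489--494.
\bibitem{MR16} S. Mirrahimi and J.-M. Roquejoffre, A class of Hamilton--Jacobi equations with constraint: uniqueness and constructive approach, \emph{J. Differential Equations} 260 (2016), 4717--4738; arXiv:1505.05994.
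\bibitem{NP} S. Nordmann and B. Perthame, Dynamics of concentration in a population structured by age and a phenotypic trait with mutations. Convergence of the corrector, arXiv:2001.04323 (2020).
\bibitem{PB} B. Perthame and G. Barles, Dirac concentrations in Lotka--Volterra parabolic PDEs, \emph{Indiana Univ. Math. J.} 57 (2008), 3275--3301.
\end{thebibliography}
\end{document}
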